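# An elementary proof of global instability in the restricted planar elliptic three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delshams, Kaloshin, de la Rosa and Seara proved that the angular momentum of a near-parabolic comet can make arbitrary excursions in a range $C\le G\le c/\varepsilon$, where $\varepsilon$ is the eccentricity of the primaries and their mass ratio is small. We give a short, self-contained proof. It uses no invariant manifolds, scattering maps or shadowing lemma. We select the phase of each pericentre passage by the intermediate value theorem. The key nondegeneracy condition is the linear independence of two periodic functions, which follows from one term of the multipole expansion.

## 1. Introduction

### The theorem

Identify the plane with $\mathbb C$. Two primaries of masses $1-\mu$ and $\mu$ are located at $-\mu w(t)$ and $(1-\mu)w(t)$, where
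$$w=\cos\xi-\varepsilon+i\sqrt{1-\varepsilon^2}\,\sin\xi,\qquad t=\xi-\varepsilon\sin\xi .$$
A massless comet moves according to
$$\ddot q=\nabla\Big(\frac1{|q|}+\mu V_\mu(q,t)\Big),\qquad 
\mu V_\mu=\frac{1-\mu}{|q+\mu w|}+\frac{\mu}{|q-(1-\mu)w|}-\frac1{|q|}. \tag{1}$$
Its angular momentum is $G=q\times\dot q$, and its Kepler energy is $h=\frac12|\dot q|^2-1/|q|$.

**Theorem.** *There are absolute constants $C,c,K>0$ with the following property. Suppose that*
$$C\le G_1<G_2,\qquad 0<\varepsilon\le c/G_2,\qquad 0<\mu\le e^{-KG_2^3}.$$
*Then there are a solution of (1), defined for all $t\ge0$, and times $0=T_0<T_1<T_2<\cdots$ such that*
$$G(T_{2j})<G_1,\qquad G(T_{2j+1})>G_2\qquad(j\ge0).$$
*The solution is near-parabolic and stays far from the primaries: for all $t\geq 0$,*
$$G_1-1\le G\le G_2+1,\qquad |h|\le\sqrt\mu,\qquad |q|\ge G^2/3 .$$

This contains each form of the main result stated in [DKRS].

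* Taking $G_1=C$ and $G_2=c/\varepsilon$ gives their Theorem 1, with $\mu^*=e^{-K(c/\varepsilon)^3}$.
* For fixed $G_2$, the bound on $\mu$ is independent of $\varepsilon\le c/G_2$, as asserted in the footnote to that theorem.
* By continuity, $G$ takes any prescribed sequence of values in $[G_1,G_2]$ in the prescribed order. This gives the theorem closing their Section 5. Its explicit threshold $\frac cC e^{-(8\varepsilon)^{-3}/3}$ is also covered: decrease $c$ until $Kc^3\le1/1536$.

### Previous work

After partial results of Xia [X] and Martínez–Pinyol [MP], the theorem was established in [DKRS]. That proof uses:

1. the stable and unstable manifolds of the degenerate cylinder at infinity [Mc, GMSS];
2. two symplectic scattering maps;
3. asymptotic formulas for five Fourier coefficients of the Melnikov potential, and a study of the tangencies between the resulting foliations;
4. a parabolic lambda lemma and shadowing [GMSS].

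Guardia, Paradela and Seara [GPS] extended this scheme to every $\mu\in(0,1/2)$, on the smaller range $G_*(\mu)\le G\le\varepsilon^{-1/3}$. Their proof adds an analysis of exponentially small splitting. Guardia and Paradela [GP] obtained a stronger form of instability for small $\varepsilon$ using symplectic blenders. Other mechanisms operate near collisions [B] and near a libration point [CG]. I know of no proof other than [DKRS] for near-parabolic orbits on the whole range $C\le G\le c/\varepsilon$.

### What is new

The contribution is the proof, which dispenses with items 1–4. It does not treat the large masses of [GPS], and I do not optimise $K$.

Suppose the comet passes its pericentre at time $s$. Its energy then changes by about $\mu b(s)$. A slow quantity $W$, essentially a decreasing function of $G$, changes by about $\mu a(s)$. The functions $a$ and $b$ are $2\pi$-periodic with mean zero. The next passage occurs about $2\pi(-2h)^{-3/2}$ later. This delay is so sensitive to $h$ that the next phase can be selected by shrinking an interval of initial conditions.

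Scattering maps use only the phases at which $b=0$. We use the other phases as well. If $a$ and $b$ are linearly independent, we can lower the energy at one phase and restore it at another, with a net change in $W$ of either sign. This independence holds at every point of the region, so there are no exceptional points or curves to cross.

Several ingredients are borrowed. The approximate return map is the Kepler map of Petrosky [P] and Chirikov–Vecheslavov [CV]. Treschev [T] constructed diffusion step by step with a separatrix map. Nested intervals near the escape threshold go back to Sitnikov [S]. The expansion (4) and the complex shift of the eccentric anomaly are as in [DKRS], which builds on [LS, MP]. No result of these papers is assumed.

## 2. Two functions of the phase

For $|q|>2$, the binomial series for $|1-x|^{-1}=(1-x)^{-1/2}(1-\bar x)^{-1/2}$ gives
$$V_\mu=\frac1{|q|}\sum_{\substack{m,n\ge0\\ m+n\ge2}}\nu_{m+n}\,p_mp_n\Big(\frac wq\Big)^m\Big(\frac{\bar w}{\bar q}\Big)^n. \tag{2}$$
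Here $p_m=4^{-m}\binom{2m}m\le1$, and $\nu_l=(1-\mu)^l-(1-\mu)(-\mu)^{l-1}$ equals $1$ at $\mu=0$. There are no terms with $m+n=1$, because the origin is the centre of mass.

Let $z=(\alpha,G)$. The Kepler parabola with angular momentum $G$, whose pericentre is in direction $\alpha$ and is reached at time $0$, is
$$q_z(t)=\tfrac12G^2e^{i\alpha}(1+i\tau)^2,\qquad t=\tfrac12G^3(\tau+\tau^3/3). \tag{3}$$
Define the Melnikov potential
$$L(z,s)=\int_{\mathbb R}V_0(q_z(t),s+t)\,dt=\sum_{k\in\mathbb Z}L_k(z)e^{iks},$$
and put
$$a=\frac1\varepsilon\Big(\partial_GL_0\,(\partial_\alpha+\partial_s)L-\partial_\alpha L_0\,\partial_GL\Big),\qquad b=-\partial_sL .$$
For fixed $z$, these are real $2\pi$-periodic functions of $s$, and **both have mean zero**. Write $a_k,b_k$ for their Fourier coefficients, and $\operatorname{osc}$ for maximum minus minimum.

**Lemma 1.** *There is a small absolute $\delta_0>0$ such that the following hold whenever $\varepsilon,G>0$ and $\delta:=\varepsilon G+1/G\le\delta_0$.*

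*(a) The functions $\partial_GL_0$ and $\varepsilon^{-1}\partial_\alpha L_0$, and their first derivatives, are bounded by $1$. Moreover $L_0>0$ and $|(\beta/L_0)^{1/3}-G|\le\frac18$, where $\beta>0$ depends only on $\varepsilon$.*

*(b) The functions $a,b$ are bounded by $1$ and are $1$-Lipschitz in $s$. The determinant $\Delta=a_1b_2-a_2b_1$ satisfies $|\Delta|\ge e^{-2G^3}$.*

*(c) On every $s$-interval of length $\rho\le1$, we have $\operatorname{osc}b\ge\rho^4e^{-G^3}$.*

*Proof.* In this proof all implied constants are absolute. Since $dt=G|q_z|\,d\tau$, formula (2) gives $L_k=\sum_{m+n\ge2}L_{kmn}$, where
$$L_{kmn}=p_mp_n\,w_{kmn}\,e^{i(n-m)\alpha}\,G\Big(\frac2{G^2}\Big)^{m+n}N_{kmn}, \tag{4}$$
$$w_{kmn}=\frac1{2\pi}\int_0^{2\pi}w^m\bar w^ne^{-ikt}dt,\qquad 
N_{kmn}=\int_{\mathbb R}\frac{e^{ikG^3(\tau+\tau^3/3)/2}\,d\tau}{(1+i\tau)^{2m}(1-i\tau)^{2n}} .$$
It suffices to consider $k\ge0$. Put $j=m-n-k$.

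*Step 1: the coefficients $w_{kmn}$.* With $\zeta=e^{i\xi}$, we have
$$w=\tfrac{1+\sqrt{1-\varepsilon^2}}2\,\zeta-\varepsilon+\tfrac{1-\sqrt{1-\varepsilon^2}}2\,\zeta^{-1},\qquad 
e^{-ikt}dt=\zeta^{-k}e^{k\varepsilon(\zeta-\zeta^{-1})/2}\Big(1-\varepsilon\tfrac{\zeta+\zeta^{-1}}2\Big)d\xi .$$
The expression for $\bar w$ is that for $w$ with $\zeta$ replaced by $1/\zeta$. On the annulus $\varepsilon\le|\zeta|\le1/\varepsilon$, the expressions for $w/\zeta$ and $\bar w\zeta$ are bounded by $3$. So the integrand is $\zeta^j$ times a holomorphic function bounded by $2\cdot3^{m+n+k}$. Integrating over the appropriate boundary circle gives
$$|w_{kmn}|\le2\cdot3^{m+n+k}\varepsilon^{|j|}. \tag{5}$$
Also, $\xi=t+\varepsilon\sin t+O(\varepsilon^2)$ gives $w^2=e^{2it}+\varepsilon(e^{3it}-3e^{it})+O(\varepsilon^2)$. Hence
$$|w_{220}|\asymp1,\qquad |w_{120}|\asymp\varepsilon. \tag{6}$$

*Step 2: the mean $L_0$.* The numbers $N_{0mn}$ are independent of $G$, are bounded by $\pi$, and vanish if $mn=0$. The leading term of $L_0$ is therefore $L_{011}=\beta G^{-3}$, where $\beta=\frac\pi2w_{011}\asymp1$. All other terms have $m+n\ge3$. By (5), those that depend on $\alpha$ carry a factor $\varepsilon$. Thus
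$$L_0=\beta G^{-3}+O(G^{-5}),\qquad -\partial_GL_0\asymp G^{-4},\qquad \partial_\alpha L_0=O(\varepsilon G^{-5}). \tag{7}$$
These estimates and one more termwise differentiation prove (a).

*Step 3: the integrals $N_{kmn}$ for $k\ge1$.* In the variable $y=1+i\tau$, the exponent is $kG^3(-\frac13+\frac{y^2}2-\frac{y^3}6)$. Its real part is bounded above on the strip $0<\operatorname{Re}y\le1$, and the denominator grows at least like $|y|^4$. We may therefore move the line $\operatorname{Re}y=1$ to the line $y=G^{-3/2}\sigma$, where $\sigma=1+ix$ and $x\in\mathbb R$:
$$N_{kmn}=G^{3m-3/2}e^{-kG^3/3}\int_{\mathbb R}\frac{\exp\big(k\sigma^2/2-kG^{-3/2}\sigma^3/6\big)}{\sigma^{2m}\,(2-G^{-3/2}\sigma)^{2n}}\,dx. \tag{8}$$
The numerator has modulus at most $e^{k(1/2-x^2/4)}$, and the denominator has modulus at least $1$. Differentiating in $G$, with the $y$-line held fixed, multiplies the integrand by $O(kG^2|\sigma|^3)$. Hence
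$$|N_{kmn}|+G^{-2}|\partial_GN_{kmn}|\lesssim e^{k}\,G^{3m-3/2}e^{-kG^3/3}. \tag{9}$$

We need a lower bound only for $(m,n)=(2,0)$ and $k=1,2$. By dominated convergence and two integrations by parts, the integral in (8) then tends, as $G\to\infty$, to
$$\int_{\mathbb R} e^{k\sigma^2/2}\sigma^{-4}dx=\frac{k^2}3\int_{\mathbb R} e^{k\sigma^2/2}dx=\frac{k^2}3\sqrt{\frac{2\pi}k}\ne0 .$$
Put $\ell_k=G^{k-1/2}e^{-kG^3/3}$. Together with (6), this gives
$$|L_{220}|\asymp\ell_2,\qquad |L_{120}|\asymp\varepsilon G\,\ell_1. \tag{10}$$

*Step 4: summation.* For $k\ge1$, (4), (5) and (9) give an absolute $A$ such that
$$|L_{kmn}|+G^{-2}|\partial_GL_{kmn}|\le A^k\ell_k\Big(\frac AG\Big)^n\times
\begin{cases}(A\varepsilon G)^j,&j\ge0,\\ (A\varepsilon/G)^{|j|},&j<0.\end{cases}$$
These are geometric series in $n$ and $|j|$, with ratios at most $A\delta$. Put
$$\Sigma_k=(\partial_\alpha+ik)L_k=-i\sum_{m,n} jL_{kmn}.$$
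Summing the series gives
$$|L_k|+G^{-2}|\partial_GL_k|\lesssim A^k\ell_k,\qquad |\Sigma_k|\lesssim\varepsilon G\,A^k\ell_k,\qquad L_2=L_{220}+O(\delta\ell_2).$$
For $k=1$, the term with $n=j=0$ is absent, since it would have $m+n=1$. The term with $n=0$, $j=1$ is $L_{120}$. Therefore
$$|L_1|+G^{-2}|\partial_GL_1|\lesssim\delta\ell_1,\qquad \Sigma_1=-iL_{120}+O(\delta\,\varepsilon G\,\ell_1).$$

Now $a_k=\varepsilon^{-1}(\partial_GL_0\,\Sigma_k-\partial_\alpha L_0\,\partial_GL_k)$ and $b_k=-ikL_k$. By (7) and (10), for small $\delta$,
$$|a_k|\lesssim G^{-3}A^k\ell_k,\qquad |b_k|\lesssim kA^k\ell_k, \tag{11}$$
$$|a_1|\asymp G^{-3}\ell_1,\qquad |b_1|\lesssim\delta\ell_1,\qquad |b_2|\asymp\ell_2 .$$
Hence $|a_2b_1|\lesssim\delta|a_1b_2|$, so $|\Delta|\asymp G^{-3}\ell_1\ell_2=G^{-1}e^{-G^3}$. Also, (11) gives $\sum_{k\in\mathbb Z}|k|(|a_k|+|b_k|)\le1$ for large $G$. This proves (b).

*Step 5: oscillation.* Let $d=\rho/4$, let $(Ub)(s)=b(s+d)$, and set
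$$P(U)=(U-1)(U-e^{id})(U-e^{-id})(U-e^{-2id}).$$
Then $|P(U)b(s)|\le8\operatorname{osc}_{[s,s+\rho]}b$. The operator $P(U)$ kills the harmonics $0,\pm1,-2$. It multiplies harmonic $2$ by a number of modulus $\asymp\rho^4$, and any other harmonic $k$ by $O(k^4\rho^4)$. By (11),
$$\sum_{|k|\ge3}k^4|b_k|\lesssim Ge^{-G^3/3}\ell_2 .$$
Thus $|P(U)b(s)|\gtrsim\rho^4\ell_2$, which proves (c). ∎

**Conventions from now on.** Set $C=4/\delta_0$ and $c=\delta_0/4$, and fix $G_1,G_2,\varepsilon$ as in the Theorem. Lemma 1 then applies for $G_1/2\le G\le2G_2$. Let
$$Z=(\mathbb R/2\pi\mathbb Z)\times[G_1-1,G_2+1],\qquad \eta=\mu^{1/14}.$$
A *constant* now means a positive number that depends only on $G_2$ and lies between $e^{-A'G_2^3}$ and $e^{A'G_2^3}$ for some absolute $A'$. The notation $O(\cdot)$ refers to such constants. They are closed under sums, products and quotients.

We shall require $\eta$ to be smaller than finitely many constants. This holds if $\mu\le e^{-KG_2^3}$ with a large absolute $K$.

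**Lemma 2 (two windows).** *There is a constant $\gamma$ with the following property. For every $z\in Z$ and each sign $\chi\in\{1,-1\}$, there are a real number $\lambda=O(1)$ and compact intervals $S_+,S_-$ of length at most $1$ such that*
$$\pm b\ge\gamma\quad\text{and}\quad \chi a-\lambda b\ge\gamma\quad\text{on }S_\pm,\qquad \operatorname{osc}_{S_\pm}b\ge\gamma .$$

*Proof.* For any real $\lambda$, the function $F=\chi a-\lambda b$ has mean zero. Hence its Fourier coefficients satisfy $|F_k|\le\frac1{2\pi}\int_0^{2\pi}|F|\le2\max F$. Since
$$F_1b_2-F_2b_1=\chi\Delta,\qquad F_1a_2-F_2a_1=\lambda\Delta,$$
we obtain $\max F\ge(1+|\lambda|)|\Delta|/8$. As $F$ is $(1+|\lambda|)$-Lipschitz, $F\ge|\Delta|/16$ on an interval of length $|\Delta|/8$. By Lemma 1(b,c), $|b|$ exceeds a constant somewhere in this interval.

So there is a constant $\gamma_0$ for which the two closed sets
$$\Lambda_\pm=\{\lambda\in\mathbb R:\ \chi a(s)-\lambda b(s)\ge\gamma_0\text{ and }\pm b(s)\ge\gamma_0\text{ for some }s\}$$
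cover $\mathbb R$. On $\Lambda_\pm$ we have $\pm\lambda\le1/\gamma_0$, so neither set is all of $\mathbb R$. By connectedness they share a point $\lambda$, and $|\lambda|\le1/\gamma_0$.

Take $S_\pm$ to be intervals of small constant length about the two corresponding values of $s$. The Lipschitz bounds and Lemma 1(c) give the required $\gamma$. ∎

## 3. One passage

Write $q=re^{i\theta}$ and $u=1/r$. The osculating eccentricity $E=\sqrt{1+2hG^2}$, the true anomaly $f$, and the pericentre direction $\alpha$ are defined by
$$Ee^{if}=G^2u-1+iG\dot r,\qquad \alpha=\theta-f .$$
Thus $u=(1+E\cos f)/G^2$ and $\dot r=E\sin f/G$. We use $(h,\alpha,G,f)$ as coordinates in the region
$$G_1-2\le G\le G_2+2,\qquad |h|G^2\le\tfrac14. \tag{12}$$
In this region $\frac12\le E^2\le\frac32$ and $r\ge G^2/3$. Put
$$J=G-h+\mu V_\mu,\qquad W=\varepsilon^{-1}L_0(\alpha,J),\qquad X=(h,\alpha,G,W).$$
The quantity $J$ is the Jacobi integral when $\varepsilon=0$. Using it in place of $G$ in the definition of $W$ makes our estimates uniform as $\varepsilon\to0$.

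Write $V=V_\mu$. The equations of motion give
$$\begin{gathered}
\dot G=\mu\,\partial_\theta V,\qquad \dot h=\mu\Big(\frac{dV}{dt}-\partial_tV\Big),\qquad \dot J=\mu(\partial_\theta+\partial_t)V,\\
\dot\alpha=-\frac\mu E\Big(G\cos f\;\partial_rV+(\dot r\cos f-2Gu\sin f)\,\partial_\theta V\Big).
\end{gathered} \tag{13}$$
For the last formula, differentiate $Ee^{-i\alpha}=(G^2u-1+iG\dot r)e^{-i\theta}$, using $\dot\theta=Gu^2$ and $\ddot r=G^2u^3-u^2+\mu\partial_rV$.

By (2), $V=u^3v(u,\theta,t,\mu,\varepsilon)$, where $v$ is periodic in $\theta,t$ and smooth for $|u|\le\frac14$, $0\le\mu\le1$, $|\varepsilon|\le\frac12$. The function $(\partial_\theta+\partial_t)v$ vanishes at $\varepsilon=0$, so it is $\varepsilon$ times a smooth function. Also $\dot f=Gu^2-\dot\alpha=Gu^2(1+O(\mu))>0$. Hence (13) and Lemma 1(a) give
$$\frac{dX}{df}=\mu u\,R(h,\alpha,G,f,t,\mu),\qquad \frac{dt}{df}=\frac{1+O(\mu)}{Gu^2}, \tag{14}$$
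where $R$ and its first derivatives are $O(1)$, uniformly in $\varepsilon$.

A *pericentre* is a state with $f=0$ modulo $2\pi$, together with its time $s$. It is *near* $z\in Z$ if its elements $(h,\alpha,G)$ are within $\sqrt\mu$ of $(0,z)$. Its *passage* is the maximal piece of orbit through it on which $|f|<\pi$, with $f$ counted from that pericentre.

**Lemma 3.** *Consider a pericentre near $z\in Z$, at time $s$.*

*(a) During the passage, $X$ varies by $O(\mu)$. It has limits $X^-$ and $X^+$ at the past and future ends, and these depend continuously on the pericentre.*

*(b) If $h^+\ge0$, the passage lasts forever and $u\to0$. If $h^+<0$, it ends at an apocentre, where the next passage begins. The next pericentre then occurs at a time $s'$ with*
$$s'-s=2\pi(-2h^+)^{-3/2}\,(1+O(\mu)). \tag{15}$$

*(c) We have*
$$h^+-h^-=\mu\, b(z,s)+O(\mu\eta),\qquad W^+-W^-=\mu\, a(z,s)+O(\mu\eta).$$

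*Proof.* (a) By (14), $X$ is $O(\mu)$-Lipschitz in $f$. So the orbit stays in (12), and the limits exist. We treat the future end; the past end is similar.

For $0<f<\pi$ we have $\dot r>0$, so $u$ decreases. There are two cases.

* The anomaly $f$ reaches $\pi$ in finite time. There $1-E=G^2u>0$, so $h^+<0$. Continuity of $X^+$ follows from $\dot f>0$.
* The passage lasts forever. Since $\dot f\ge Gu^2/2$ and $f$ is bounded, $u\to0$. Then $1+E\cos f\to0$, so $E^+\ge1$ and $h^+\ge0$. For continuity, fix any $\rho>0$ and a time after $s$ at which $u<\rho$. At that time, nearby orbits also have $0<f<\pi$ and $u<\rho$, and have nearly the same $X$. By (14), their $X$ changes by only $O(\mu\rho)$ in the rest of the passage.

(b) Only the return remains to be proved. For $\pi<f<2\pi$, $u$ increases, so $\dot f$ is bounded below and $f$ reaches $2\pi$. On $[0,2\pi]$, $u$ is monotone on each side of its minimum at $\pi$. Hence (14) gives
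$$X(f)-X^+=O(\mu u(f)).$$
The osculating ellipse at the apocentre is $u_*(f)=(1+E^+\cos f)/(G^+)^2$. It follows that $u_*=u\,(1+O(\mu))$, and therefore
$$s'-s=(1+O(\mu))\int_0^{2\pi}\frac{df}{G^+u_*^2}.$$
The integral is the period of that ellipse, so Kepler's third law gives (15).

(c) Compare the passage with the parabola $q_z(t-s)$ at equal values of $f$. Let $u_0(f)$ and $t_0(f)$ be the inverse radius and the time on the parabola. The elements differ by $O(\sqrt\mu)=O(\eta^7)$, so $u=u_0+O(\eta^7)$.

For $|f|\le\pi-\eta$ we have $1/u_0=O(\eta^{-2})$. Thus the passage covers this range of $f$, and on it $u^{-2}-u_0^{-2}=O(\eta)$. By (14), $t-t_0=O(\eta)$ there. The remaining range of $f$ has length at most $2\eta$. Hence
$$X^+-X^-=\mu\int_{-\pi}^{\pi}u_0\,R(0,z,f,t_0,0)\,df+O(\mu\eta).$$
In other words, up to $O(\mu\eta)$ we may integrate (13) along the parabola with $V=V_0$, and evaluate the derivatives of $L_0$ in $\dot W$ at $z$.

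On the parabola, $\tau=\tan(f/2)$. Differentiating (3) at fixed $t$ gives $\partial_G\tau=-\tau(3+\tau^2)/(G(1+\tau^2))$, and so
$$\partial_Gr=G\cos f,\qquad \partial_G\theta=-\frac{(2+\cos f)\sin f}{G}=\dot r\cos f-2Gu\sin f .$$
Also, $V_0$ vanishes at both ends of the parabola. The right-hand sides for $\dot h,\dot J,\dot\alpha$ in (13) therefore integrate to
$$-\mu\,\partial_sL,\qquad \mu(\partial_\alpha+\partial_s)L,\qquad -\mu\,\partial_GL .$$
Since $\dot W=\varepsilon^{-1}(\partial_GL_0\,\dot J+\partial_\alpha L_0\,\dot\alpha)$, this proves (c). ∎

## 4. Shooting

We find the required solution in a single one-parameter family. For $|x|\le\frac12\sqrt\mu$, *orbit $x$* is the solution that has a pericentre at time $0$ with
$$h=x,\qquad \alpha=0,\qquad G=G_1-\tfrac14 .$$

A *stage* is a pair $(I,n)$, where $I$ is a compact interval and every orbit $x\in I$ stays in (12) until $f$ reaches $2\pi n$. The symbols $s$ and $X^\pm$ then refer to this $n$-th pericentre and its passage. Since $\dot f>0$, the pericentre depends continuously on $x\in I$.

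A stage is a *sweep* if
$$\operatorname{osc}_I s=3\pi\qquad\text{and}\qquad\operatorname{osc}_Ih^-\le\mu\eta .$$
A sweep is *based at* $z$ if $X^-$ is within $\mu^2$ of $(0,z,L_0(z)/\varepsilon)$ throughout $I$.

We use the following form of the intermediate value theorem. If $g:I\to\mathbb R$ is continuous, every compact subinterval of $g(I)$ is the image of a compact subinterval of $I$. In particular, given a sweep and a window $S=S_\pm$ from Lemma 2, we can choose a subinterval $I_S\subset I$ that $s$ maps onto a $2\pi\mathbb Z$-translate of $S$.

**Lemma 4.** *Let $(I,n)$ be a stage whose $n$-th pericentres are all near $z\in Z$.*

*(a) Suppose that it is a sweep, that $S$ is a window at $z$, and that $h^+<0$ on $I_S$. Then there is a sweep $(I',n+1)$ with $I'\subset I_S$.*

*(b) Suppose that $h^+$ takes both a negative and a nonnegative value on $I$. Then there are $x_*\in I$ and a point $z'$ with*
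$$X^+(x_*)=(0,z',L_0(z')/\varepsilon),$$
*and there is a sweep $(I',n+1)$ based at $z'$ with $I'\subset I$.*

*Proof.* (a) The next pericentre time $s'$ is continuous on $I_S$. Put $T=s'-s$. Since $|h^+|\le2\sqrt\mu$, formula (15) gives
$$T\ge\tfrac12\mu^{-3/4},\qquad -2h^+=(2\pi/T)^{2/3}+O(\mu^{3/2}).$$
Consider any subinterval of $I_S$ on which $\operatorname{osc}s'\le3\pi$. There $\operatorname{osc}T\le3\pi+1$, and hence
$$\operatorname{osc}h^+=O(\mu^{5/4})\le\mu\eta. \tag{16}$$
On the whole of $I_S$, however, Lemmas 2 and 3(c) and the bound on $\operatorname{osc}h^-$ give
$$\operatorname{osc}h^+\ge\gamma\mu-O(\mu\eta)>\mu\eta .$$
So $\operatorname{osc}_{I_S}s'>3\pi$. Choose $I'\subset I_S$ with $\operatorname{osc}_{I'}s'=3\pi$. The value $h^+$ for one passage is $h^-$ for the next, so (16) shows that $(I',n+1)$ is a sweep.

(b) By continuity there is $x_*\in I$ with $h^+(x_*)=0$ and $h^+<0$ on a one-sided neighbourhood of $x_*$ in $I$. Along orbit $x_*$ we have $u\to0$ and $h\to0$, so $J-G\to0$. This gives the stated form of $X^+(x_*)$.

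Let $x\to x_*$ from the side on which $h^+<0$. Then $X^+(x)\to X^+(x_*)$, while $s'(x)\to\infty$ by (15). Choose a compact interval $I'$ on that side, sufficiently close to $x_*$, with $\operatorname{osc}_{I'}s'=3\pi$. ∎

Part (b) prevents errors from accumulating. However much the elements have spread across $I$, it produces a sweep concentrated near a single point.

**Lemma 5.** *Let $(I,n)$ be a sweep based at $z\in Z$, and let $\chi\in\{1,-1\}$. Then there is a sweep $(I',n')$, with $I'\subset I$ and $n'>n$, based at a point $z'$ such that*
$$|z'-z|=O(\mu),\qquad \chi\big(L_0(z')-L_0(z)\big)\ge\varepsilon\mu .$$
*For $x\in I'$, the elements $(h,\alpha,G)$ stay within $O(\mu)$ of $(0,z)$ between pericentres $n$ and $n'$.*

*Proof.* Take $\lambda$ and $S_\pm$ from Lemma 2, and put $Q=\chi W-\lambda h$. By Lemma 3(a), there is a constant $B$ such that every passage near $z$ has $Q^+-Q^-\ge-B\mu$. If in addition $s\in S_\pm$ modulo $2\pi$, Lemma 3(c) gives
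$$Q^+-Q^-\ge\tfrac12\gamma\mu,\qquad \tfrac12\gamma\mu\le\pm(h^+-h^-)\le2\mu. \tag{17}$$

Let $M=\lceil2(B+2)/\gamma\rceil$. The construction below uses at most $M+6M/\gamma+1=O(1)$ passages, each of which moves the elements by $O(\mu)$. By induction the elements stay within $O(\mu)$ of $(0,z)$, so all the pericentres involved are near $z$.

*Lower the energy.* Apply Lemma 4(a) $M$ times with the window $S_-$. Initially $|h^-|\le\mu^2$, so (17) guarantees the hypothesis $h^+<0$ each time. We reach a sweep on which $-3M\mu\le h^-<0$.

*Restore the energy.* Now apply Lemma 4(a) with the window $S_+$ for as long as its hypothesis $h^+<0$ holds. Each application raises $h^-$ by at least $\gamma\mu/2$ and leaves it negative. So the process stops after at most $6M/\gamma$ applications.

In the final sweep, some orbit has $h^+\ge0$. Also $h^-<0$ throughout this sweep, so by (17) the orbits with phase in $S_-$ have $h^+<0$. Lemma 4(b) therefore gives an orbit $x_*$ and a sweep based at a point $z'=z+O(\mu)$.

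Along orbit $x_*$, the quantity $Q$ starts at $\chi L_0(z)/\varepsilon+O(\mu^2)$ and ends at $\chi L_0(z')/\varepsilon$. Every passage except the last has its phase in a window. By (17), the total gain in $Q$ is at least $(\frac12M\gamma-B)\mu\ge2\mu$. This proves the claim. ∎

**Proof of the Theorem.** On the initial stage $([-\frac12\sqrt\mu,\frac12\sqrt\mu],0)$, the function $h^+=x+O(\mu)$ takes both signs. Lemma 4(b) gives a sweep based at a point with $G=G_1-\frac14+O(\mu)$.

Apply Lemma 5 repeatedly with $\chi=-1$, until the base point first has $G>G_2+\frac14$. Then apply it with $\chi=1$, until the base point first has $G<G_1-\frac14$. Continue to alternate in this way.

To see that this is possible, recall that $\widetilde G=(\beta/L_0)^{1/3}$ differs from $G$ by at most $\frac18$.

* A run with $\chi=-1$ starts at $G\ge G_1-\frac12$ and increases $\widetilde G$. So its base points have $G\ge G_1-\frac34$.
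* A run with $\chi=1$ starts at $G\le G_2+\frac12$ and decreases $\widetilde G$. So its base points have $G\le G_2+\frac34$.

Each run overshoots its target by at most $O(\mu)$. Thus every base point has $G_1-\frac34\le G\le G_2+\frac34$ and lies in $Z$. Each run is finite, because $L_0$ is bounded on $Z$ and changes monotonically by at least $\varepsilon\mu$ per step.

We obtain a nested sequence of nonempty compact intervals. Let $x$ be a common point. Orbit $x$ has infinitely many pericentres, whose times tend to infinity by (15), so it is defined for all $t\ge0$. At all times $|h|\le\sqrt\mu$, and $(\alpha,G)$ is within $O(\mu)$ of the current base point. This gives $G_1-1\le G\le G_2+1$, and $|q|\ge G^2/3$ holds throughout (12).

Finally, $G(0)=G_1-\frac14<G_1$. At the pericentres that end the successive runs, the orbit has alternately $G>G_2$ and $G<G_1$. ∎
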